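\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\theta}
\newcommand{\om}{\omega}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Periodic perturbations of a two-fold cycle]{Periodic solutions and symbolic dynamics near a periodically perturbed two-fold cycle of a planar Filippov system}
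\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider small periodic perturbations of a planar Filippov system with a cycle through a visible two-fold singularity. Novaes, Seara, Teixeira and Zeli showed that a simple zero of a Melnikov function produces a periodic solution near the cycle, provided that the system is reversible, the perturbation has the period of the cycle, and a further open condition holds. We remove these three assumptions and prove uniqueness: each simple zero produces exactly one periodic solution with one loop, for every multiple of the forcing period that is at least the period of the cycle. Moreover, any change of sign of the Melnikov function forces positive entropy and, under explicit conditions, symbolic dynamics describes all the solutions that stay near the cycle. The main tool is a comparison principle for the sliding motion. The results are applied to a piecewise Hamiltonian model.
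\end{abstract}

\maketitle

\section{Introduction}

In a Filippov system \cite{F} the vector field jumps across a switching manifold, and solutions may reach a singularity in finite time. Such systems therefore have cycles with no smooth counterpart. One of the first examples is the \emph{simple two-fold cycle}. It leaves a point where both vector fields have a visible quadratic tangency with the switching line, crosses this line once, and returns after a finite time $\om$. Its autonomous unfolding was described in \cite{NTZ}, and a three-dimensional analogue without sliding was recently treated in \cite{GT}.

Periodic perturbations of this cycle were studied by Novaes, Seara, Teixeira and Zeli \cite{NSTZ}, whose Theorem B is the closest predecessor of our results. It assumes that the unperturbed system is reversible and that the perturbation is $\om$-periodic. Given a simple zero $\T^*$ of a Melnikov function $M$, it provides a crossing $\om$-periodic solution if a certain number $\tau(\T^*)$ is positive. It provides a sliding one if $\tau(\T^*)<0$ and the perturbation separates the two folds to first order at time $\T^*$. The remaining cases, uniqueness, and the rest of the dynamics near the cycle are left open.

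The present study rests on the following observation. The perturbation opens a thin strip between the two fold curves, in which a solution can wait for any prescribed time. We show that there is exactly one way of doing so, even if the strip pinches or collapses to a curve. This reduces the whole dynamics near the cycle to a scalar three-term recurrence, from which we obtain the following.
\begin{itemize}
\item Each simple zero of $M$ gives exactly one periodic solution with one loop, for every multiple $L\ge\om$ of the forcing period. No other hypothesis is needed, and the range of $L$ is optimal (Theorem \ref{ta}).
\item At a zero with $M'<0$, this solution belongs to a full shift on two symbols for the time-$L$ map. Any change of sign of $M$ gives positive entropy (Theorem \ref{tb}). The first assertion can fail when $M'>0$ (Proposition \ref{counter}).
\item Solutions that make several loops between two sliding segments are classified by the zeros of finite sums of translates of $M$. Under explicit conditions, this accounts for every solution that stays near the cycle (Theorem \ref{tc}).
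\end{itemize}

Melnikov chaos in discontinuous systems has been established near homoclinic orbits to saddles, lying off the switching manifold \cite{BF10,BF11} or on it \cite{CFP}; see also \cite{BSS}. In the second situation sliding can prevent chaos \cite{FP}. These results rely on a hyperbolic equilibrium, which is absent here. For other mechanisms by which sliding or canards create a shift, see \cite{NPV,K}.

We borrow several ideas. Matching two half-loops at the crossing point, and the piecewise Hamiltonian model, come from \cite{NSTZ}. Our recurrence is a form of the separatrix map \cite{PT}, and we solve it in the spirit of the anti-integrable limit \cite{AA}. The comparison argument, which replaces the Fenichel theory used in \cite{NSTZ}, is modelled on the one for first-order Hamilton--Jacobi equations \cite{CL}. As in \cite{AC}, we deal with non-uniqueness by working in a space of trajectories.

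The plan is as follows. Section \ref{prel} fixes the setting and introduces the Melnikov function. Section \ref{MR} contains the main results, and Section \ref{exam} applies them to a piecewise Hamiltonian model. The proofs are given in Section \ref{proofs}, and Section \ref{conc} discusses what remains open.

\section{Basic concepts and preliminary results}\label{prel}

\subsection{Filippov systems}
Let $z=(x,y)$ and $\Sigma=\{y=0\}$. On an open set $D\subset\R^2$ we consider
\begin{equation}\label{sys}
\dot z=X^\pm_\e(t,z)=F^\pm(z)+\e G^\pm(t,z)+O(\e^2)\qquad\text{if }\pm y>0 .
\end{equation}
Both fields are $C^2$ in $(t,z,\e)$ on $\R\times D\times(-\e_1,\e_1)$ and $T$-periodic in $t$. Solutions are understood in the sense of Filippov. Thus they are absolutely continuous and, at almost every time spent on $\Sigma$, the velocity lies on the segment joining $X_\e^-$ to $X_\e^+$. We assume the following.
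\begin{itemize}
\item[$(h_1)$] At a point $p_v\in\Sigma$, taken as the origin, $F_2^\pm(p_v)=0$, $F_1^-(p_v)<0<F_1^+(p_v)$, and $b^\pm:=\p_xF_2^\pm(p_v)>0$.
\item[$(h_2)$] There are $0<\sigma<\om$ and a curve $\gamma:[0,\om]\to D$ with $\gamma(0)=\gamma(\om)=p_v$, which solves $\dot z=F^-$ in $y<0$ on $(0,\sigma)$ and $\dot z=F^+$ in $y>0$ on $(\sigma,\om)$. At $q_v=\gamma(\sigma)$ we have $F_2^\pm(q_v)>0$.
\end{itemize}
The image $\CS$ of $\gamma$ is the two-fold cycle. The unperturbed system is \emph{reversible} if $F^+=-RF^-R$, with $R(x,y)=(x,-y)$. The systems of \cite{NSTZ} are reversible and satisfy $(h_1)$ and $(h_2)$.

Let $U$ be the closed $\eta$-neighborhood of $\CS$, and let $\CX_\e$ be the set of all solutions $z:\R\to U$. Throughout, $\eta>0$ is fixed and sufficiently small, and $\e>0$ is sufficiently small. The set $\CX_\e$ is compact for uniform convergence on compact intervals, since such limits of solutions are solutions \cite[\S7]{F}. For each multiple $L$ of $T$, the translation $\CT_Lz=z(\cdot+L)$ is a homeomorphism of $\CX_\e$.

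A \emph{loop} is a piece of a solution that leaves $\Sigma$ near $p_v$ into $y<0$, crosses $\Sigma$ once, near $q_v$, and returns to $\Sigma$ near $p_v$. If the crossing occurs at time $\T+\sigma$, we call $\T$ the \emph{phase} of the loop. A \emph{passage} is the restriction of a solution to a maximal interval on which it lies in $\Sigma$ near $p_v$. This interval may be a point, or unbounded. The passage is \emph{crossing} if it is a point at which both fields are transversal to $\Sigma$ and point downwards. Otherwise it is \emph{sliding}.

\begin{lemma}\label{struct}
Every $z\in\CX_\e$ is an alternating concatenation of passages and loops.
\end{lemma}

\begin{proof}
Near $p_v$ we have $\pm\ddot y>0$ along the solutions of $X^\pm_\e$, and near $q_v$ we have $\dot y>0$. On a maximal interval where $y<0$, the solution $z$ stays close to the $F^-$-trajectory of $p_v$, by continuous dependence. Shortly before $p_v$ this trajectory is outside $U$, and shortly after $q_v$ it lies in $y>0$. Hence the interval is bounded, and each end of the arc is close to $p_v$ or to $q_v$. By the signs of $\ddot y$ and $\dot y$, the arc must go from near $p_v$ to near $q_v$. In the same way, arcs in $y>0$ go from near $q_v$ to near $p_v$. Loops last approximately $\om$, so they do not accumulate.
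\end{proof}

\subsection{Preliminary results}
We write $c,C$ for positive constants, and $\varpi$ for an increasing function with $\varpi(0^+)=0$. They are independent of $\e$ and may change from line to line. We also set $a_\pm=\max\{\pm a,0\}$ and $u\wedge v=u_1v_2-u_2v_1$.

In the next formulas, take the sign $-$ for $t<\sigma$ and the sign $+$ for $t>\sigma$. Define the weight $W$ and the \emph{Melnikov function} $M$ by
\begin{equation}\label{mel}
W(t)=\frac{\exp\int_t^\sigma\dv F^\pm(\gamma(s))\,ds}{F_2^\pm(q_v)},\qquad
M(\T)=\int_0^\om W(t)\,G^\pm(\T+t,\gamma(t))\wedge F^\pm(\gamma(t))\,dt .
\end{equation}
The function $M$ is $C^1$ and $T$-periodic. Put $a^-=b^-W(0)/2$, $a^+=b^+W(\om)/2$ and $\kappa=a^-/a^+$. In the reversible case $\kappa=1$.

Write $X_\e^\pm(t,x,0)=(f^\pm(t,x),g^\pm(t,x))$ for $|x|\le\delta$, where $\delta$ is small and fixed. By $(h_1)$, $g^\pm$ has the sign of $x-\ell^\pm(t)$, where the \emph{fold curves} $\ell^\pm$ satisfy
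\[
\ell^\pm(t)=\e\nu^\pm(t)+O(\e^2),\qquad \nu^\pm(t)=-G_2^\pm(t,p_v)/b^\pm,\qquad \dot\ell^\pm=O(\e).
\]
Follow the solution of $X^-_\e$ forwards, or that of $X_\e^+$ backwards, from the point $(x,0)$ at time $t$. It meets $\Sigma$ near $q_v$ at a time $S^\pm(t,x)+\sigma$ and at a point $q_v+(E^\pm(t,x),0)$. The functions $S^\pm,E^\pm$ are $C^2$ in $(t,x,\e)$. For $x=\e=0$ we have $S^-=t$, $S^+=t-\om$ and $E^\pm=0$. Define
\begin{equation}\label{tau}
\tau(t)=\Big(\frac1{F_1^+(p_v)}-\frac1{F_1^-(p_v)}\Big)\min\{\nu^+(t),\nu^-(t)\}+\p_\e(S^--S^+)(t,0)\big|_{\e=0}.
\end{equation}

\begin{lemma}\label{trans}
\begin{itemize}
\item[(a)] $\p_tS^\pm=1+O(\e)$ and $c\le\mp\p_xS^\pm\le C$. For $x=\e=0$, $\p_xS^\pm=-1/F_1^\pm(p_v)$.
\item[(b)] There are $T$-periodic functions $u^\pm(\T)$ and $e^\pm(t,r)$, of class $C^2$ jointly with $\e$, such that
\[
E^\pm(t,x)=u^\pm\big(S^\pm(t,x)\big)+e^\pm\big(t,\ell^\pm(t)-x\big).
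\]
Moreover $e^\pm(t,0)=0$ and, for $0\le r\le\delta/2$,
\begin{equation}\label{eest}
|\p_re^\pm-2a^\pm r|\le r\,\varpi(r+\e),\qquad |\p_te^\pm|\le\e\,\varpi(r),\qquad |\p_\e e^\pm|\le Cr .
\end{equation}
\item[(c)] The function $\Delta_\e=(u^--u^+)/\e$ satisfies $\Delta_\e=M+O(\e)$ and $\Delta_\e'=M'+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\e=0$, the functions $S^\pm-t$ and $E^\pm$ do not depend on $t$. Also, $S^\pm$ and $E^\pm$ are restrictions to $\Sigma$ of first integrals of $X_\e^\pm$. At a fold point the flow is tangent to $\Sigma$, so
\begin{equation}\label{tang}
(\p_t+f^\pm\p_x)S^\pm=(\p_t+f^\pm\p_x)E^\pm=0\qquad\text{on }x=\ell^\pm(t).
\end{equation}
This gives (a). It also gives $\p_xE^\pm=0$ for $x=\e=0$.

Define $u^\pm$ by $u^\pm(S^\pm(t,\ell^\pm(t)))=E^\pm(t,\ell^\pm(t))$, and $e^\pm$ by the formula in (b). The function $E^\pm-u^\pm\circ S^\pm$ vanishes on the fold curve. By \eqref{tang}, so does its derivative in the transversal direction $(1,f^\pm)$. Hence $e^\pm=\p_re^\pm=0$ at $r=0$, for all $t$ and $\e$.

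If $\dot\xi=DF\,\xi+V$ along a trajectory of $F=F^\pm$, then
\[
\tfrac{d}{dt}(\xi\wedge F)=(\dv F)\,\xi\wedge F+V\wedge F .
\]
At a transversal intersection with $\Sigma$, the variation $\xi$ displaces the intersection point by $\xi\wedge F/F_2$. First take $V=0$ and initial value $(1,0)$. We find that, for $\e=0$, $\p_xE^-$ equals $F_2^-(x,0)$ times a continuous function with value $W(0)$ at $x=0$. The same holds for $E^+$, with $F_2^+$ and $W(\om)$. Thus $\p_r^2e^\pm=2a^\pm$ at $r=\e=0$. Next take $V=G^\pm$ and initial value $0$. We find that, at $\e=0$,
\[
\p_\e(u^--u^+)(\T)=\p_\e E^-(\T,0)-\p_\e E^+(\T+\om,0)=M(\T).
\]
Since $u^\pm=0$ for $\e=0$, (c) and \eqref{eest} follow from the uniform continuity of the second derivatives. For the middle estimate, note that $\p_te^\pm=0$ at $\e=0$ and $\p_\e\p_te^\pm=0$ at $r=0$.
\end{proof}

We take $\delta$ so small that $cr\le\p_re^\pm\le Cr$.

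\section{Statement of the main results}\label{MR}

In the statements below, $\rho>0$ is any sufficiently small constant, and $0<\e<\e_0$. The number $\e_0$ may depend on $\eta$, on $\rho$, and on the zeros, intervals or sets that have been fixed. It does not depend on $L$, nor on the sequence to be realized.

\subsection{Periodic solutions with one loop}
A \emph{one-loop solution of period $L$} is an $L$-periodic element of $\CX_\e$ with exactly one loop per period.

\begin{mtheorem}\label{ta}
Assume $(h_1)$ and $(h_2)$, and let $L\ge\om$ be a multiple of $T$.
\begin{itemize}
\item[(a)] The phases of any one-loop solution of period $L$ satisfy $M(\T)=O(\e)$. If $\alpha<\beta$ and $M(\alpha)M(\beta)<0$, there is such a solution with a phase in $(\alpha,\beta)$.
\item[(b)] If $M(\T^*)=0\ne M'(\T^*)$, there is exactly one such solution with a phase in $[\T^*-\rho,\T^*+\rho]$. The corresponding loop starts at $(t,z)=(\T^*,p_v)+O(\e)$. In particular, if all zeros of $M$ are simple, the number of one-loop solutions of period $L$ equals the number of zeros of $M$ in $[0,L)$.
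\item[(c)] If $L>\om$, the solution in {\rm(b)} slides for a time $L-\om+O(\e)$ in each period. If $L=\om$, it is crossing when $\tau(\T^*)>0$, it slides for a time comparable to $\e$ when $\tau(\T^*)<0$, and its passages last $O(\e^2)$ when $\tau(\T^*)=0$.
\end{itemize}
If $L<\om$ is a multiple of $T$, there is no one-loop solution of period $L$.
\end{mtheorem}

\begin{remark}\rm
Suppose that the system is reversible and $T=\om$. Let $\widehat M(\T,x_v)$ and $g_\T$ be the Melnikov function and the auxiliary quantity of \cite[Theorem B]{NSTZ}. They arise in \cite[\S5.3]{NSTZ} as first-order terms of the same displacements $E^--E^+$ and $S^--S^+$, and
\[
M(\T)=-\frac{\widehat M(\T,x_v)}{F_2^-(q_v)},\qquad
\tau(\T)=\frac{2\max\{G_2^\pm(\T,p_v)\}}{F_1^-(p_v)\,b^-}-\frac{g_\T}{F_2^-(q_v)} .
\]
So that theorem is the existence statement for $L=\om$ when $\tau(\T^*)>0$, or when $\tau(\T^*)<0$ and $G_2^+(\T^*,p_v)\ne G_2^-(\T^*,p_v)$.
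\end{remark}

\subsection{Symbolic dynamics}
From now on, sequences are indexed by an interval $I\subset\Z$, which may be infinite, finite or empty.

\begin{mtheorem}\label{tb}
Assume $(h_1)$ and $(h_2)$.
\begin{itemize}
\item[(a)] Let $\mathcal Z$ be a set of zeros of $M$ at which $M'<0$, finite modulo $T$. Let $(\T_j^*)_{j\in I}$ be any sequence in $\mathcal Z$ with $\T^*_{j+1}-\T_j^*\ge\om$. Then there is exactly one $z\in\CX_\e$ whose successive loops have phases $(\T_j)_{j\in I}$ with $|\T_j-\T_j^*|\le\rho$. In fact $\T_j=\T_j^*+O(\e)$.

In particular, let $M(\T^*)=0>M'(\T^*)$, and let $L\ge\om$ be a multiple of $T$. Then $\CT_L$ has a compact invariant set on which it is conjugate to the shift on $\{0,1\}^\Z$. The solution of Theorem \ref{ta}{\rm(b)} corresponds to the sequence $\dots111\dots$.
\item[(b)] If $M$ takes both signs, then $\CT_T$ has positive topological entropy on $\CX_\e$.
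\end{itemize}
\end{mtheorem}

The chaos is not an artifact of non-uniqueness. If $\nu^+>\nu^-$ everywhere, then at each point of $\Sigma\cap U$ at least one field points strictly towards $\Sigma$. Solutions are then unique in forward time \cite[\S10]{F}, and the theorem still applies.

\subsection{Classification of the solutions near the cycle}
Define
\[
M_k(\T)=\sum_{i=0}^{k-1}\kappa^{k-1-i}M(\T+i\om).
\]
A \emph{block} of length $k\ge1$ is a pair $(\T,k)$ such that $M_k(\T)=0$ and $M_i(\T)\ge0$ for $1\le i<k$. It \emph{starts} at $\T$ and \emph{ends} at $\T+k\om$. It is \emph{regular} if these inequalities are strict and $M_k'(\T)\ne0$. Regular blocks of length one are just the simple zeros of $M$.

An \emph{itinerary} is a sequence of blocks $(\T_j^*,k_j)_{j\in I}$, each starting strictly after the previous one ends. A solution \emph{follows} it if its loops correspond bijectively, and in order, to the numbers $\T_j^*+i\om$ with $j\in I$ and $0\le i<k_j$, each phase being within $\rho$ of the corresponding number.

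\begin{mtheorem}\label{tc}
Assume $(h_1)$ and $(h_2)$.
\begin{itemize}
\item[(a)] Let $\CB$ be a set of regular blocks, finite modulo translation by $T$. Each itinerary in $\CB$ is followed by exactly one $z\in\CX_\e$. Its passages inside a block are crossing, and all the others are sliding.
\item[(b)] Fix $n\ge1$. Assume that all blocks of length at most $n$ are regular, and that none of them starts where one of them ends. Then they form a set $\CB$ as in {\rm(a)}. The solutions given by {\rm(a)} are exactly the elements of $\CX_\e$ that do not have $n$ consecutive crossing passages.
\item[(c)] Assume that the unperturbed system is reversible and that some $M_m$ has no zero. Then there is $n$, depending only on $M$ and $\om$, such that no element of $\CX_\e$ has $n$ consecutive crossing passages. Hence, under the hypothesis of {\rm(b)} for this $n$, the whole of $\CX_\e$ is in bijection with the set of itineraries in $\CB$.
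\end{itemize}
\end{mtheorem}

If $\kappa=1$ and $\om/T$ is irrational, then $M_m/m$ converges uniformly to the mean of $M$. So the condition on $M_m$ in (c) holds whenever this mean is nonzero. In the reversible class we also obtain an alternative, which leaves out only the functions $M$ that vanish without changing sign.

\begin{corollary}\label{alt}
Let the unperturbed system be reversible. If $M$ takes both signs, then $\CT_T$ has positive entropy on $\CX_\e$. If $M$ has no zero, then $\CX_\e$ consists of a single solution, which slides near $p_v$ for all time.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{tb}(b). If $M$ has no zero, there are no blocks, and Theorem \ref{tc}(c) applies with $m=1$. Only the empty itinerary remains.
\end{proof}

\section{A piecewise Hamiltonian model}\label{exam}

Consider the model of \cite[\S4]{NSTZ}, with its parameter set to $1$ and a general forcing:
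\begin{equation}\label{model}
\dot x=\sgn y,\qquad \dot y=x^2-1+\e\phi^\pm(t)\quad\text{if }\pm y>0 .
\end{equation}
Here $p_v=(1,0)$, $q_v=(-2,0)$, $\sigma=3$, $\om=6$, $b^\pm=2$ and $W=a^\pm=1/3$. The perturbation does not affect $\dot x$, and $\dot y=3$ at $q_v$ for $\e=0$. Hence \eqref{mel} and \eqref{tau} become
\begin{align*}
M(\T)&=\frac13\int_0^3\phi^-(\T+t)\,dt-\frac13\int_3^6\phi^+(\T+t)\,dt,\\
\tau(\T)&=-\max\{\phi^\pm(\T)\}-\frac13\int_0^3\phi^-(\T+t)\,dt-\frac13\int_{-3}^0\phi^+(\T+t)\,dt .
\end{align*}

\begin{proposition}
Let $\phi^-(t)=\sin(\pi t/3)$ and $\phi^+=\lambda\phi^-$, with $\lambda\ne-1$. For small $\e$ and every $n\ge1$, system \eqref{model} has exactly $2n$ one-loop solutions of period $6n$. Moreover, $\CT_6$ contains a full shift on two symbols.
\end{proposition}

\begin{proof}
We have $M(\T)=\frac{2(1+\lambda)}{\pi}\cos(\pi\T/3)$. Its zeros modulo $6$ are $3/2$ and $9/2$, and they are simple with slopes of opposite signs. Apply Theorems \ref{ta} and \ref{tb}.
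\end{proof}

Here $\tau(3/2)=-\max\{1,\lambda\}$ and $\tau(9/2)=\min\{1,\lambda\}$. For $n=1$, the solution near $3/2$ when $\lambda=1$, and the one near $9/2$ when $\lambda=0$, are those not covered by \cite{NSTZ}. The next example gives a complete classification.

\begin{proposition}
Let $\phi^+=0$ and $\phi^-(t)=\phi_0+\sin\Omega t$, with $\Omega>0$. Put $A=\frac{2}{3\Omega}\sin\frac{3\Omega}2$ and assume that $|A\cos3\Omega|<|\phi_0|<|A|$. For small $\e$, the set $\CX_\e$ is in bijection with the family of subsets of $M^{-1}(0)$ whose points are more than $6$ apart.
\end{proposition}

\begin{proof}
We have $M(\T)=\phi_0+A\sin\Omega(\T+\frac32)$ and $M_2(\T)=2\phi_0+2A\cos3\Omega\,\sin\Omega(\T+\frac92)$. So the zeros of $M$ are simple, and $M_2$ has none. In particular, no two zeros of $M$ are at distance $6$.

If $M_2<0$, there is clearly no block of length $k\ge2$. If $M_2>0$, then $M_k>0$ for even $k$. For odd $k\ge3$, $M_k(\T)=M(\T)+M_{k-1}(\T+6)$ is positive whenever $M(\T)\ge0$. So again all blocks have length one, and Theorem \ref{tc}(c) applies.
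\end{proof}

Finally, the sign condition in Theorem \ref{tb}(a) and the strict gaps in Theorem \ref{tc}(a) cannot be dropped together. The proof is given in Section \ref{pcounter}.

\begin{proposition}\label{counter}
Let $\phi^\pm(t)=\sin(\pi t/3)-1$, so that $M(9/2)=0<M'(9/2)$. For small $\rho$ and $\e$, no element of $\CX_\e$ has exactly two loops, with phases within $\rho$ of $9/2$ and $9/2+\om$.
\end{proposition}

\section{Proofs of Theorems \ref{ta}, \ref{tb} and \ref{tc}}\label{proofs}

\subsection{A comparison principle for the sliding motion}
Put $d=\ell^+-\ell^-$ and $\ell=\min\{\ell^+,\ell^-\}$. The \emph{strip} is the closed region between the two fold curves. We assume nothing about the zeros of $d$.

A \emph{sliding solution} on a closed interval $J$ is a Lipschitz function $x$, with graph in the strip, such that $(x,0)$ solves \eqref{sys}. It is \emph{admissible} if $x\le\ell^+$ at the left end of $J$ and $x\le\ell^-$ at the right end, whenever these ends are finite. Since $\pm\ddot y>0$ along $X_\e^\pm$, these are exactly the conditions for arriving from $y>0$ and for leaving into $y<0$. Thus sliding passages are the admissible sliding solutions, and crossing passages are the points $(t,x)$ with $x<\ell(t)$.

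\begin{lemma}\label{comp}
\begin{itemize}
\item[(a)] On each closed interval $J$ there is exactly one admissible sliding solution $x_J$.
\item[(b)] If $\tilde x$ is any sliding solution on $J+s$, then $x_J(t)\le\tilde x(t+s)+C_0\e|s|$ on $J$.
\item[(c)] Let $J=[t_1,t_2]$ and $s\ge0$. Then both $x_{[t_1,t_2+s]}(t_1)-x_J(t_1)$ and $x_{[t_1-s,t_2]}(t_2)-x_J(t_2)$ lie between $0$ and $Cs\,e^{-c(t_2-t_1)/\e}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Existence.} Where $d\ne0$, sliding solutions are the solutions in the strip of
\[
\dot x=\frac{g^-f^+-g^+f^-}{g^--g^+}.
\]
The right-hand side lies in $[f^-,f^+]$ and equals $f^\pm$ on $x=\ell^\pm$. Since $f^-<\dot\ell^\pm<f^+$, the strip is backward invariant where $d>0$ and forward invariant where $d<0$.

Consider a component of $J\cap\{d>0\}$. If it contains its right end, take the solution that equals $\ell^-$ there. Otherwise take a limit, by Arzel\`a--Ascoli, of solutions that equal $\ell^-$ at times tending to the right end. On the components of $J\cap\{d<0\}$ proceed symmetrically, from $\ell^+$ at the left end. On $J\cap\{d=0\}$ put $x=\ell^+$.

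The function $x-\ell^+$ is continuous, vanishes on $\{d=0\}$, and has bounded derivative elsewhere. So it is Lipschitz, and $\dot x=\dot\ell^+\in[f^-,f^+]$ almost everywhere on $\{d=0\}$. Since $g^\pm=0$ there, $x$ is a sliding solution. It is admissible by construction.

\emph{Proof of {\rm(b)} and of uniqueness.} Let $x$ be any admissible solution on $J$. Every sliding solution satisfies, almost everywhere, $f^-\le\dot x\le f^+$ and $\Psi(t,x,\dot x)=0$, where
\[
\Psi(t,x,v)=(v-f^-)g^++(f^+-v)g^- .
\]
This function is affine in $v$, with slope $g^+-g^-$. For $x=O(\e)$ and $v$ within $O(\e)$ of $[F_1^-(p_v),F_1^+(p_v)]$, we have $\p_t\Psi=O(\e)$ and
\[
\p_x\Psi=(v-F_1^-(p_v))\,b^++(F_1^+(p_v)-v)\,b^-+O(\e)\in[c,C].
\]
Put $\zeta(t)=x(t)-\tilde x(t+s)$ and subtract the two equations. We obtain
\begin{equation}\label{zeta}
|\zeta-\mu\dot\zeta|\le C_0\e|s|\quad\text{almost everywhere},
\end{equation}
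where $\mu(t)$ is $(g^--g^+)(t,x(t))$ divided by an average of $\p_x\Psi$. Since $x$ lies in the strip, $\mu$ has the sign of $d$, and $|\mu|\le C\e$. We enlarge $C_0$ so that $\ell$ is $C_0\e$-Lipschitz.

Suppose that $K$ is a component of $\{\zeta>C_0\e|s|\}$. On $K$ we have $x(t)>\ell(t+s)+C_0\e|s|\ge\ell(t)$, so $d$ does not vanish there. Assume that $d>0$ on $K$. By \eqref{zeta},
\[
\dot\zeta\ge(\zeta-C_0\e|s|)/(C\e)>0\quad\text{on }K,
\]
so $K$ extends to the right end of $J$. If this end is finite, it belongs to $K$, and admissibility gives $x\le\ell^-=\ell$ there, a contradiction. If it is infinite, $\zeta$ is unbounded, again a contradiction. The case $d<0$ is the same with time reversed. This proves (b), and the case $s=0$ gives uniqueness.

\emph{Proof of {\rm(c)}.} Let $J'=[t_1,t_2+s]$ and $\zeta=x_{J'}-x_J$ on $J$. By (b), $\zeta\ge0$, and as above $\zeta=\mu\dot\zeta$. Suppose that $\zeta(t_1)>0$. Then $d(t_1)>0$, for otherwise both solutions would equal $\ell^+(t_1)$. As long as $d>0$ we have $\dot\zeta\ge c\zeta/\e$, whereas $\zeta=0$ at any zero of $d$. Therefore $d>0$ on all of $J$, and $\zeta(t_1)\le e^{-c(t_2-t_1)/\e}\zeta(t_2)$.

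Finally, $x_{J'}=\ell$ at some time in $[t_2,t_2+s]$: at a zero of $d$ if there is one, and otherwise at $t_2+s$. Hence $\zeta(t_2)=x_{J'}(t_2)-\ell(t_2)\le Cs$. The other estimate is symmetric.
\end{proof}

\subsection{Reduction to a recurrence}
Consider a passage that starts at $(t_1,x^+)$ and ends at $(t_2,x^-)$. We only admit crossing passages with $x\ge\ell-\delta/4$; for small $\eta$ this includes all those occurring in $\CX_\e$. Define the \emph{incoming} and \emph{outgoing phases} and the \emph{waiting time} by
\[
\T=S^+(t_1,x^+),\qquad \T'=S^-(t_2,x^-),\qquad w=\T'-\T-\om .
\]
Define also
\[
r^+=\ell^+(t_1)-x^+\ge0,\qquad r^-=\ell^-(t_2)-x^-\ge0,\qquad P=e^+(t_1,r^+),\qquad Q=e^-(t_2,r^-).
\]
For unbounded passages we set $\T=-\infty$ or $\T'=+\infty$, and $w=+\infty$. Below, bounds on derivatives of Lipschitz functions hold almost everywhere, or equivalently for difference quotients.

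\begin{proposition}\label{pass}
There is $\delta_1\in(0,\om/2)$ such that each pair $(\T,\T')$ with $w\ge-\delta_1$, infinite values included, corresponds to exactly one passage. The resulting functions $P(\T,\T')$ and $Q(\T,\T')$ have the following properties.
\begin{itemize}
\item[(i)] $r^\pm\le C(\e+w_-)$ and $0\le P,Q\le C(\e+w_-)^2$.
\item[(ii)] A bounded passage is crossing if and only if $w<w_0(\T)$, where $w_0(\T)=\e\tau(\T+\om)+O(\e^2)$. Otherwise its duration is $w+O(\e)$ and is comparable to $w-w_0(\T)$. Sliding passages have $P,Q=O(\e^2)$.
\item[(iii)] Let $H$ be $P$ or $Q$, regarded as a function of $(\T,w)$. Then $H$ is Lipschitz, and
\[
|\p_\T H|\le\e\,\varpi(\e+w_-),\qquad -C\le\p_wH\le\e\,\varpi(\e+w_-).
\]
If $w\ge\rho$ and $\e$ is small in terms of $\rho$, then also $|\p_wH|\le\e\,\varpi(\e)$.
\item[(iv)] $P(\cdot,+\infty)$ and $Q(-\infty,\cdot)$ have Lipschitz constant at most $\e\,\varpi(\e)$.
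\end{itemize}
\end{proposition}

\begin{proof}
Parametrize the bounded passages by $t\in\R$ and $h\ge-\delta/4$. For $h\ge0$ take $x_{[t,t+h]}$, and for $h<0$ take the point $(t,\ell(t)+h)$. Thus $t_1=t$ and $t_2=t+h_+$, and $x^\pm$ are functions of $(t,h)$.

Lemma \ref{comp}(b), applied in both directions, gives $\p_tx^\pm=O(\e)$. Clearly $\p_hx^\pm=1$ for $h<0$. For $h>0$, Lemma \ref{comp}(c) gives
\begin{equation}\label{dh}
-C\e\le\p_hx^\pm\le C(\e+e^{-ch/\e}).
\end{equation}
For $x^-$, one first uses (b) to translate one of the two intervals, so that their right ends agree.

Together with Lemma \ref{trans}(a), these bounds yield
\[
\p_t\T=1+O(\e),\qquad \p_h\T=O(1),\qquad \p_tw=O(\e),\qquad c\le\p_hw\le C .
\]
For the last one, note that $\p_hw=\p_xS^--\p_xS^+$ if $h<0$. If $h>0$, then
\[
\p_hw=\p_tS^-+\p_xS^-\,\p_hx^--\p_xS^+\,\p_hx^+\ge1-C\e .
\]

For fixed $h$, the map $t\mapsto\T$ is an increasing bijection of $\R$, so we may use $(\T,h)$ as coordinates. In them $\p_ht=O(1)$, so the bounds on $w$ persist. Hence $h\mapsto w$ is increasing and bi-Lipschitz. Its value at $h=0$ is
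\[
w_0=S^-(t,\ell(t))-S^+(t,\ell(t))-\om=\e\tau(t)+O(\e^2),\qquad t=\T+\om+O(\e),
\]
and its range contains a half-line $[-\delta_1,\infty)$. This proves existence and uniqueness for bounded passages. It also proves (i) and (ii), because $\tau$ is Lipschitz, $x^\pm=O(\e)$ for $h\ge0$, and $r^\pm\le C\e+h_-$.

In the coordinates $(\T,w)$, the times $t_1,t_2$ have bounded derivatives, $\p_\T h=O(\e)$, and $c\le\p_wh\le C$. By \eqref{dh},
\[
\p_\T r^\pm=O(\e),\qquad -C\le\p_wr^\pm\le C\e ,
\]
and $\p_wr^\pm=O(\e)$ when $w\ge\rho$. Now (iii) follows from \eqref{eest}, from (i), and from $0\le\p_re^\pm\le Cr$.

For $J=[t,\infty)$, the value $x_J(t)$ is $O(\e)$ and is $C_0\e$-Lipschitz in $t$, by Lemma \ref{comp}(b). So $t\mapsto\T$ is a bi-Lipschitz bijection, and \eqref{eest} gives the claims for $P(\cdot,+\infty)$. The case $J=(-\infty,t]$ is symmetric, and $J=\R$ is covered by Lemma \ref{comp}(a).
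\end{proof}

A loop of phase $\T_j$ joins the end of one passage to the start of the next. By Lemma \ref{trans}(b), its two halves meet $\Sigma$ at time $\T_j+\sigma$, at the abscissas $u^-(\T_j)+Q(\T_{j-1},\T_j)$ and $u^+(\T_j)+P(\T_j,\T_{j+1})$ relative to $q_v$. They match if and only if
\begin{equation}\label{rec}
P(\T_j,\T_{j+1})-Q(\T_{j-1},\T_j)=\e\Delta_\e(\T_j),\qquad j\in I .
\end{equation}
A missing predecessor is read as $-\infty$, and a missing successor as $+\infty$.

The waiting times of the elements of $\CX_\e$ are at least $-\varpi(\eta+\e)\ge-\delta_1$. So, by Lemma \ref{struct} and Proposition \ref{pass}, \emph{each $z\in\CX_\e$ is determined by its sequence of phases, and this sequence satisfies \eqref{rec}}. Conversely, a sequence that satisfies \eqref{rec} and has all waiting times at least $-2\rho$ defines a solution at distance $O(\e+\rho)$ from $\CS$. This solution belongs to $\CX_\e$.

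\subsection{Proof of Theorem \ref{ta}}
One-loop solutions of period $L$ correspond to the sequences $\T_j=\T+jL$ satisfying \eqref{rec}. Indeed, the solution defined by such a sequence is $L$-periodic, since it is determined by its phases. The waiting time is $w=L-\om$. For small $\eta$, this excludes the finitely many positive multiples of $T$ below $\om$.

For $L\ge\om$, the recurrence reduces to the single equation
\[
\Delta_\e(\T)=\e^{-1}\big(P(\T,\T+L)-Q(\T-L,\T)\big).
\]
Here $w\ge0$ does not depend on $\T$. By Proposition \ref{pass}(i) and (iii), the right-hand side is $O(\e)$ and has Lipschitz constant $o(1)$, uniformly in $L$. By Lemma \ref{trans}(c), the equation therefore reads $M(\T)+N_\e(\T)=0$, where $N_\e=O(\e)$ has Lipschitz constant $o(1)$.

The intermediate value theorem gives (a). Near a simple zero, $M+N_\e$ is strictly monotone and vanishes at a point $\T^*+O(\e)$. The exit point of the preceding passage has $x^-=O(\e)$ and $t_2=\T+O(\e)$, which gives (b). Statement (c) follows from Proposition \ref{pass}(ii), because $w_0=\e\tau(\T^*)+O(\e^2)$ when $L=\om$. \qed

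\subsection{Proof of Theorem \ref{tb}}
(a) Let $B$ be the set of sequences $\T=(\T_j)_{j\in I}$ with $\|\T-\T^*\|\le\rho$ in the supremum norm. Their waiting times are at least $-2\rho$. For a small constant $\lambda>0$, define
\[
\Phi(\T)_j=\T_j-\lambda\big[P(\T_j,\T_{j+1})-Q(\T_{j-1},\T_j)-\e\Delta_\e(\T_j)\big].
\]
Let $\T,\tilde\T\in B$ and $v=\T-\tilde\T$. By Proposition \ref{pass}(iii) and (iv), the difference of the two brackets equals
\[
A_j(v_j-v_{j+1})+B_j(v_j-v_{j-1})+\e m_jv_j+O\big(\e\,\varpi(\e+\rho)\|v\|\big).
\]
Here $0\le A_j,B_j\le C$, and terms with a missing neighbor are absent. The number $m_j$ is an average of $-\Delta_\e'$ near $\T_j^*$, so $m\le m_j\le C$ for a constant $m>0$. Therefore
\begin{multline*}
\Phi(\T)_j-\Phi(\tilde\T)_j=\big(1-\lambda(A_j+B_j+\e m_j)\big)v_j+\lambda A_jv_{j+1}+\lambda B_jv_{j-1}\\
+O\big(\lambda\e\,\varpi(\e+\rho)\|v\|\big).
\end{multline*}
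For small $\lambda$, the three coefficients are nonnegative, with sum $1-\lambda\e m_j$. So, for small $\rho$ and $\e$, the map $\Phi$ has Lipschitz constant at most $1-\lambda\e m/2$.

The sequence $\T^*$ has nonnegative waiting times, and $\Delta_\e(\T_j^*)=O(\e)$. Hence $\|\Phi(\T^*)-\T^*\|\le C\lambda\e^2$. It follows that $\Phi$ maps $B$ into itself and has a unique fixed point, at distance $O(\e)$ from $\T^*$. This is the unique solution of \eqref{rec} in $B$.

For the conjugacy, note that phases depend continuously on the solution, since the crossings near $q_v$ are transversal. So the elements of $\CX_\e$ all of whose phases are within $\rho$ of $\T^*+L\Z$ form a compact $\CT_L$-invariant set. Record, for each $j\in\Z$, whether there is a phase near $\T^*+jL$. This defines a continuous map to $\{0,1\}^\Z$ that intertwines $\CT_L$ with the shift. By the first part it is bijective, hence a homeomorphism.

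(b) Choose $\alpha<\beta$ with $M(\alpha)M(\beta)<0$, and a multiple $L\ge\om+\beta-\alpha$ of $T$. Select any subfamily of the intervals $[\alpha,\beta]+L\Z$, and list it in order as $(K_j)_{j\in I}$. Let $\pi_j$ be the nearest-point projection onto $K_j$. On the compact convex product $\prod K_j$, consider the continuous map
\[
\T_j\mapsto\pi_j\Big(\T_j+\sgn M(\alpha)\,\big[\Delta_\e(\T_j)-\e^{-1}\big(P(\T_j,\T_{j+1})-Q(\T_{j-1},\T_j)\big)\big]\Big).
\]
It has a fixed point, by the Schauder--Tychonoff theorem. All waiting times are nonnegative, so the bracket is $M(\T_j)+O(\e)$. Thus the endpoints of $K_j$ are moved inwards. The fixed point therefore has interior coordinates, and it solves \eqref{rec}.

As in (a), the solutions with all phases in $[\alpha,\beta]+L\Z$ form a compact invariant set, and now the coding maps it onto $\{0,1\}^\Z$. Hence $\CT_L=\CT_T^{L/T}$ has entropy at least $\log2$. \qed

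\subsection{Proof of Theorem \ref{tc}}
We first describe the passages with $P$ of order $\e$.

\begin{lemma}\label{cross}
\begin{itemize}
\item[(a)] Fix $K>0$. A bounded passage with $P\le K\e$ has $Q=\kappa P+o(\e)$. If it is crossing, then $w=o(1)$.
\item[(b)] For $p$ in a compact subset of $(0,\infty)$, there is exactly one passage with incoming phase $\T$ and $P=\e p$. It is crossing. As $\e\to0$, the map $(\T,p)\mapsto(\T',Q/\e)$ converges in $C^1$ to $(\T+\om,\kappa p)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $r^+=O(\sqrt\e)$ and $r^-=r^++O(\e)$, so the claims follow from \eqref{eest} and Lemma \ref{trans}(a).

In (b), $r^+$ is comparable to $\sqrt\e$, so the passage is crossing. Parametrize such passages by $(t,s)$, where $r^+=\sqrt\e\,s$ and $r^-=\sqrt\e\,s-d(t)$. By \eqref{eest} and Lemma \ref{trans}(a),
\[
(\T,P/\e)\to(t-\om,a^+s^2)\qquad\text{and}\qquad(\T',Q/\e)\to(t,a^-s^2)
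\]
in $C^1$, uniformly in $t$ and for $s$ in compact subsets of $(0,\infty)$. Invert the first map and compose with the second.
\end{proof}

\emph{Statement {\rm(a)}.} Let $(\T^*,k)\in\CB$. Start a loop with phase $\T$ and $Q=\e q$, where $|\T-\T^*|\le\rho$ and $|q|\le\rho$. By \eqref{rec}, the next passage has $P/\e=q+\Delta_\e(\T)$. (Negative $q$ is allowed formally.) Since $M_i(\T^*)>0$ for $i<k$, we can apply Lemma \ref{cross}(b) and \eqref{rec} $k-1$ times. We obtain the phase $\Theta(\T,q)$ of the $k$-th loop, and the value $\Pi(\T,q)$ of $P/\e$ at its end. As $\e\to0$,
\[
\Theta\to\T+(k-1)\om,\qquad \Pi\to\kappa^{k-1}q+M_k(\T)\qquad\text{in }C^1 .
\]

Since $\CB$ is finite modulo $T$, the gaps between consecutive blocks of an itinerary are bounded below by a positive constant. We take $\rho$ less than a quarter of it. If a solution follows the itinerary, then its passages outside the blocks have $w\ge\rho$. So they are sliding, with $P,Q=O(\e^2)$, and each block is described by the maps just constructed.

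Let $\T_j$ now denote the first phase of the $j$-th block, and write $\Theta_j,\Pi_j$ for the corresponding maps evaluated at $(\T_j,q_j)$. The recurrence \eqref{rec} is then equivalent to
\begin{equation}\label{blocks}
\Pi_j-\e^{-1}P(\Theta_j,\T_{j+1})=0,\qquad q_j-\e^{-1}Q(\Theta_{j-1},\T_j)=0,\qquad j\in I .
\end{equation}
By Proposition \ref{pass}, the terms containing $P$ and $Q$ are $O(\e)$ and have Lipschitz constant $o(1)$ in the supremum norm.

Let $\mathcal G$ be the left-hand side of \eqref{blocks}, and let $\mathcal A$ be the block-diagonal operator with entries
\[
\begin{pmatrix}M_{k_j}'(\T_j^*)&\kappa^{k_j-1}\\0&1\end{pmatrix}.
\]
Its inverse is bounded, independently of the itinerary. For small $\rho$ and $\e$, the map $\mathrm{Id}-\mathcal A^{-1}\mathcal G$ has Lipschitz constant at most $1/2$ on the ball of radius $\rho$ about $(\T_j^*,0)_{j\in I}$. It moves the center by $o(1)$. So \eqref{blocks} has exactly one solution in this ball, at distance $o(1)$ from the center. The corresponding solution of \eqref{sys} follows the itinerary.

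\emph{Statement {\rm(b)}.} The blocks of each length $k\le n$ form a closed set, which is discrete because they are regular. So $\CB$ is finite modulo $T$. The solutions given by (a) have at most $n-1$ consecutive crossing passages.

Conversely, suppose that $z\in\CX_\e$ does not have $n$ consecutive crossing passages. Its sliding passages divide its loops into runs of at most $n$ loops. We claim that, for small $\e$, the phases of every run are within $\rho$ of those of a block.

Otherwise, take $\e\to0$ and runs violating the claim. We may assume that they have the same length $k$, and that their first phases converge modulo $T$ to some $\T^*$. Each run starts with $Q=O(\e^2)$. By \eqref{rec}, Lemma \ref{cross}(a) and induction, its $i$-th loop has phase $\T^*+(i-1)\om+o(1)$ and ends with $P=\e M_i(\T^*)+o(\e)$. Now $P\ge0$ always, and $P=O(\e^2)$ at the end of the run. Hence $(\T^*,k)$ is a block, a contradiction.

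Between consecutive runs we have $w\ge-C\e$. So the associated blocks satisfy $\T^*_{j+1}-\T^*_j-k_j\om\ge-3\rho$. By hypothesis the left-hand side is nonzero, and by finiteness it is bounded away from zero. It is therefore positive if $\rho$ is small. Thus $z$ follows an itinerary in $\CB$. Distinct itineraries give distinct solutions, since the sliding passages and the phases determine the blocks.

\emph{Statement {\rm(c)}.} By reversibility, $e^+=e^-$ when $\e=0$. By \eqref{eest}, crossing passages then satisfy $|Q-P|\le C\e(r^++\e)$ and $|w|\le C(r^++\e)$. For elements of $\CX_\e$, the quantity $r^+$ tends to zero with $\eta$ and $\e$.

Let $P_j$ be the value of $P$ at the end of the $j$-th loop. If the passage following this loop is crossing, \eqref{rec} gives
\[
P_{j+1}=P_j+\e\big(M(\T_{j+1})+o(1)\big),\qquad \T_{j+1}=\T_j+\om+o(1),
\]
where $o(1)$ refers to $\eta,\e\to0$. Suppose that $M_m\ge2c_0>0$. After $l$ consecutive crossing passages, since $P_j\ge0$, we get
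\[
P_{j+l}\ge\e\big(c_0\lfloor l/m\rfloor-m(\max|M|+1)\big).
\]
Choose $n$ so that the right-hand side is at least $\e$ for all $l\ge n$. Sliding passages have $P=O(\e^2)$. So, after $n$ consecutive crossing passages, the next one is crossing too. By induction all later passages are crossing and $P_{j+l}\to\infty$, which is impossible in $U$. If $M_m<0$, apply the same argument to $Q$, backwards in time. \qed

\subsection{Proof of Proposition \ref{counter}}\label{pcounter}
Here $M(\T)=\frac4\pi\cos(\pi\T/3)$, $M'(9/2)=4/3$ and $\tau(9/2)=4$. Since $\phi^+=\phi^-$, we have $d\equiv0$, so $P=Q=0$ for all sliding passages. Below, $o(1)$ refers to $\rho,\e\to0$.

Suppose that such a solution exists, with phases $\T_0$ and $\T_1=\T_0+6+w$. For the passage between its two loops, \eqref{rec} gives $P=\e\Delta_\e(\T_0)$ and $Q=-\e\Delta_\e(\T_1)$. As $\Delta_\e$ is $6$-periodic,
\begin{equation}\label{PQ}
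P+Q=-\big(\tfrac43+o(1)\big)\e w .
\end{equation}
Thus $w\le0<w_0=(4+o(1))\e$, and the passage is crossing, with $r^+=r^-=r>0$. In particular $P+Q>0$, so $w<0$. Lemma \ref{trans} gives $w_0-w=(2+o(1))r$ and $P+Q=(\frac23+o(1))r^2$. Hence
\[
P+Q=\big(\tfrac16+o(1)\big)(w_0+|w|)^2\ge\big(\tfrac23+o(1)\big)w_0|w|=\big(\tfrac83+o(1)\big)\e|w|,
\]
which contradicts \eqref{PQ}. \qed

\section{Conclusions and further directions}\label{conc}

We have reduced the dynamics near a periodically perturbed two-fold cycle to the recurrence \eqref{rec}. When the zeros of $M$ are simple, they alone determine the existence and the number of one-loop periodic solutions. The side conditions of \cite{NSTZ} only decide whether and where such a solution slides. The same recurrence shows that a change of sign of $M$ always produces chaos.

Two situations remain unclassified. The first concerns consecutive loops in exact resonance at a zero with $M'>0$. Theorem \ref{ta} still gives the one-loop periodic solution there, but Proposition \ref{counter} shows that other sequences need not be realized. The second concerns solutions with arbitrarily long runs of crossing passages. Theorem \ref{tc}(c) does not exclude them when, for instance, $M$ has zero mean.

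Lemma \ref{comp} is local, so it should also be useful for polycycles through several two-folds. It relies on the order structure of a scalar sliding equation, and an extension to higher dimensions would need a different argument.

\end{document}
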